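\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\def\Z{\mathbb Z}
\def\D{\mathcal D}
\let\le\leqslant
\let\ge\geqslant
\def\infs{\operatorname{inf}_s}
\def\INF{t_{\inf}}
\def\SUP{t_{\sup}}

\begin{document}

\title[Rationality of translation numbers in Garside groups]
{A short proof that Garside groups have rational
translation numbers with bounded denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of E.-K.~Lee and S.J.~Lee, every translation number in a
Garside group is a fraction whose denominator is at most $\Vert\Delta\Vert^2$.
In this note, we prove this theorem, with the same bound,
from one explicit sequence of gcds and the pigeonhole principle.
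The proof needs neither normal forms nor the theory of summit sets.
\end{abstract}

\maketitle

\section{Introduction}

Translation numbers, which go back to Gersten and Short~\cite{GS91},
measure how fast the powers of a group element grow.
If $X$ is a finite generating set of a group $G$,
the \emph{translation number} of $g\in G$ is
$$
t_X(g)=\lim_{n\to\infty}\frac{|g^n|_X}{n},
$$
where $|h|_X$ is the least number of letters from $X\cup X^{-1}$
needed to write $h$.
In a word hyperbolic group these numbers are rational and
their denominators are bounded~\cite{Gro87,Swe95}.

This note is concerned with the Garside groups of
Dehornoy and Paris~\cite{DP99}, a class that includes the braid groups
and the other Artin groups of finite type.
Discreteness of translation numbers was established
by Bestvina~\cite{Bes99} for Artin groups of finite type,
by Charney, Meier and Whittlesey~\cite{CMW04} for Garside groups
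satisfying a tameness condition, and by S.J.~Lee~\cite{Lee07} in general.
E.-K.~Lee and S.J.~Lee~\cite{LL07} then obtained the following theorem,
and our purpose is to give it a simpler proof.
(The notation is explained in \S\ref{sec:Garside}.)

\par\medskip\noindent\textbf{Main Theorem}
(Theorem~\ref{thm:main})\ \
Suppose that $G$ is a Garside group, $\Delta$ its Garside element
and $\D$ its set of simple elements.
Then each $g\in G$ satisfies $t_\D(g)=p/q$
for some $p,q\in\Z$ with $1\le q\le\Vert\Delta\Vert^2$.
\par\medskip

As in~\cite{LL07}, the point is to show that
$\INF(g)=\lim_{n\to\infty}\inf(g^n)/n$ is a fraction with denominator
at most $N=\Vert\Delta\Vert$.
The proof in~\cite{LL07} starts from two earlier pieces of conjugacy theory:
estimates for the summit infimum $\infs$ of powers~\cite{Lee07,LL08a},
the first of which came from a Garside structure on $\Z\ltimes G^n$,
and the nonemptiness of stable super summit sets~\cite{LL08a}.
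It goes on to show, by an analysis of normal forms, that
$\inf(g^N)=N\inf(g)$ forces $\INF(g)=\inf(g)$.
From this it deduces a gap in the fractional parts of $\INF$,
and it concludes by the density of irrational rotations
and B\'ezout's identity.

A geometric approach is due to Haettel and Osajda~\cite{HO21,Hae23},
who used injective hulls to prove that translation lengths are rational
in Helly graphs of finite combinatorial dimension.
For Garside groups this gives an analogue of the Main Theorem,
for a closely related translation length and
with a bound in terms of that dimension.

Our proof uses none of these results.
Given $n\ge1$ and $r=\inf(g^n)$, we consider the gcds
$$
x_j=\bigwedge_{i=0}^{n-1}g^i\Delta^{\lfloor (j-ir)/n\rfloor}
\qquad(j\in\Z).
$$
They form a chain with $x_{j+n}=x_j\Delta$ and $x_{j+r}\le_L gx_j$.
However large $n$ is, a period of this chain has at most $N$ strict steps.
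The pigeonhole principle then produces a fraction with denominator at most $N$
between $r/n$ and $\INF(g)$, and letting $n\to\infty$ gives
$$
\INF(g)=\max_{1\le q\le N}\frac{\infs(g^q)}{q}.
$$
This formula is also due to Lee and Lee~\cite{LL08b},
who derived it from the rationality of $\INF$
together with Schur's partition theorem.
Here it is proved first, and rationality is read off from it.

The ingredients have precedents.
Dehornoy~\cite{Deh04} used the lcm of a finite orbit
to prove torsion-freeness, and taking a minimum of shifted iterates
is a standard device for monotone homogeneous maps; see~\cite{GG04}.
Chains that are periodic under $\Delta$ underlie
Bestvina's complex~\cite{Bes99} and
Bessis's divided categories~\cite{Bes06}.
The pigeonhole step is the familiar reason why a monotone circle map
with finite image has rational rotation number,
and a reduction to short cycles also occurs in~\cite{HO21}.
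To our knowledge, the chain above has not been used before
to bound denominators.

\section{Garside groups}\label{sec:Garside}

This section fixes the notation and proves the two standard lemmas
that we need. General references are~\cite{DP99,Deh02}.

\subsection{Garside monoids and groups}

An \emph{atom} of a monoid $M$ is an element other than $1$
that is not a product of two elements other than $1$.
The monoid is \emph{atomic} if each $a\in M$ is a product of atoms and
the number of factors in such a product has a finite maximum $\Vert a\Vert$.

\begin{defn}
A \emph{Garside monoid} is a finitely generated, cancellative, atomic monoid
that is a lattice under both left and right divisibility, and that has
an element $\Delta$ whose left and right divisors form the same
generating set $\D$.
We call $\Delta$ the \emph{Garside element} and the members of $\D$
the \emph{simple elements}.
\end{defn}

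A Garside monoid $G^+$ embeds in its group of fractions $G$,
and such a group is called a \emph{Garside group}.
Throughout, $G$ is a nontrivial Garside group and $N=\Vert\Delta\Vert\ge1$.
For $x,y\in G$, write $x\le_L y$ if $x^{-1}y\in G^+$.
We take for granted only the following basic facts:
$(G,\le_L)$ is a lattice, whose meet (gcd) we denote by $\wedge$;
$\Delta^{-1}G^+\Delta=G^+$;
and every element of $G$ lies between two powers of $\Delta$.
For $g\in G$, put
\begin{gather*}
\inf(g)=\max\{k\in\Z:\Delta^k\le_L g\},\qquad
\sup(g)=\min\{k\in\Z:g\le_L\Delta^k\},\\
\infs(g)=\max\{\inf(x^{-1}gx):x\in G\}.
\end{gather*}
(The proof of Lemma~\ref{lem:limit} shows again that the last maximum exists.)

\subsection{Some elementary facts}

\begin{lem}\label{lem:basic}
Let $g,h\in G$ and $k\in\Z$.
\begin{enumerate}
\item[(i)]
The map $x\mapsto gx\Delta^k$ is an automorphism of the lattice $(G,\le_L)$.
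\item[(ii)]
$\inf(gh)\ge\inf(g)+\inf(h)$, \ $\sup(g)=-\inf(g^{-1})$ and\/
$\sup(gh)\le\sup(g)+\sup(h)$.
\item[(iii)]
In a chain $x_0\le_L x_1\le_L\cdots\le_L x_n=x_0\Delta$,
at least one and at most $N$ of the inequalities are strict.
\end{enumerate}
\end{lem}

\begin{proof}
(i)\ \
The map is bijective, and
$(gx\Delta^k)^{-1}(gy\Delta^k)=\Delta^{-k}(x^{-1}y)\Delta^k$
lies in $G^+$ exactly when $x^{-1}y$ does.

\medskip(ii)\ \
If $\Delta^a\le_L g$ and $\Delta^b\le_L h$, then
$\Delta^{a+b}\le_L g\Delta^b\le_L gh$ by (i).
Also by (i), $g\le_L\Delta^a$ is equivalent to $\Delta^{-a}\le_L g^{-1}$.
This proves the first two assertions, and they imply the third.

\medskip(iii)\ \
We have $\Delta=(x_0^{-1}x_1)\cdots(x_{n-1}^{-1}x_n)$ with all factors
in $G^+$. Some factor is nontrivial because $\Delta\ne1$,
and each nontrivial factor contributes at least one atom.
\end{proof}

From now on, part (i) is used without mention.
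The next formula is well known (cf.~\cite{Cha95}).

\begin{lem}\label{lem:length}
For $g\in G$, we have $|g|_\D=\max\{0,\sup(g)\}+\max\{0,-\inf(g)\}$.
\end{lem}

\begin{proof}
Call the two summands $a$ and $b$.
If $g$ is written with $k$ letters from $\D$ and $l$ letters from $\D^{-1}$,
then $\sup(g)\le k$ and $\inf(g)\ge-l$ by Lemma~\ref{lem:basic}~(ii).
Hence $|g|_\D\ge a+b$.

For any $y,z\in G$, the elements $w_k=y\wedge z\Delta^k$ satisfy
$w_k\le_L w_{k+1}\le_L w_k\Delta$, that is, $w_k^{-1}w_{k+1}\in\D$.
Thus, in the Cayley graph,
$(g\wedge\Delta^k)_{0\le k\le a}$ is a path from $g\wedge1$ to $g$, and
$(1\wedge g\Delta^k)_{0\le k\le b}$ is a path from $g\wedge1$ to $1$.
Hence $|g|_\D\le a+b$.
\end{proof}

\section{Rationality of $\INF$}

We begin with the existence of $\INF$ and an easy lower bound for it.

\begin{lem}\label{lem:limit}
For $g\in G$, the limit $\INF(g)=\lim_{n\to\infty}\inf(g^n)/n$ exists and
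is finite. Moreover, $\infs(g^q)/q\le\INF(g)$ for all $q\ge1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}~(ii), the sequence $\inf(g^n)$ is superadditive
and $\inf(g^n)\le\sup(g^n)\le n\sup(g)$.
By Fekete's lemma, $\inf(g^n)/n$ therefore converges to its least upper bound,
which is finite.
If $h=x^{-1}gx$, then $\inf(g^n)\ge\inf(x)+\inf(h^n)+\inf(x^{-1})$
for all $n\ge 1$, and so $\INF(g)\ge\INF(h)\ge\inf(h^q)/q$.
\end{proof}

Next we construct the chain.

\begin{lem}\label{lem:chain}
Let $g\in G$, $n\ge1$ and $r=\inf(g^n)$.
There is a sequence $(x_j)_{j\in\Z}$ in $G$ such that, for all $j$,
$$
x_j\le_L x_{j+1},\qquad x_{j+n}=x_j\Delta,\qquad x_{j+r}\le_L gx_j.
$$
\end{lem}

\begin{proof}
Put $y_{i,j}=g^i\Delta^{\lfloor (j-ir)/n\rfloor}$ and
$x_j=y_{0,j}\wedge\cdots\wedge y_{n-1,j}$.
The first two properties hold because
$y_{i,j}\le_L y_{i,j+1}$ and $y_{i,j+n}=y_{i,j}\Delta$.
Multiplying $\Delta^r\le_L g^n$ on the right by
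$\Delta^{\lfloor j/n\rfloor-r}$ gives $y_{0,j}\le_L y_{n,j}$ for every $j$.
Since $gy_{i,j}=y_{i+1,j+r}$, it follows that
\[
x_{j+r}=\bigwedge_{i=0}^{n-1}y_{i,j+r}
\ \le_L\ \bigwedge_{i=1}^{n}y_{i,j+r}=gx_j.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:INF}
For every $g\in G$,
$$
\INF(g)=\max_{1\le q\le N}\frac{\infs(g^q)}{q}.
$$
In particular, $\INF(g)$ is a fraction with denominator at most $N$.
\end{thm}

\begin{proof}
Let $\mu$ denote the maximum.
By Lemma~\ref{lem:limit}, $\mu\le\INF(g)$,
so it is enough to prove that $\inf(g^n)/n\le\mu$ for each $n\ge1$.
Fix $n$, and take $r=\inf(g^n)$ and $(x_j)$ as in Lemma~\ref{lem:chain}.

Call $j\in\Z$ a \emph{jump} if $x_j\ne x_{j+1}$.
Since $x_{j+n}=x_j\Delta$, the jumps form a union of residue classes
modulo $n$. By Lemma~\ref{lem:basic}~(iii), the number of these classes
is between $1$ and $N$.
Choose a jump $j_0$, and define $j_{k+1}$ recursively as the least jump
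that is not smaller than $j_k+r$.
The sequence $(x_j)$ is constant for $j_k+r\le j\le j_{k+1}$, hence
\begin{equation}\label{eq:step}
j_{k+1}\ge j_k+r\quad\mbox{and}\quad
x_{j_{k+1}}=x_{j_k+r}\le_L gx_{j_k}.
\end{equation}
Two of the $N+1$ jumps $j_0,\ldots,j_N$ are congruent modulo $n$, say
$j_{k+q}=j_k+pn$ with $1\le q\le N$ and $p\in\Z$.
Put $x=x_{j_k}$. Applying (\ref{eq:step}) $q$ times, we get
$$
pn\ge qr\quad\mbox{and}\quad x\Delta^p=x_{j_{k+q}}\le_L g^qx.
$$
The second relation says that $p\le\inf(x^{-1}g^qx)$.
Therefore $r/n\le p/q\le\infs(g^q)/q\le\mu$.
\end{proof}

The following example shows the argument at work.

\begin{exmp}
The group $\langle a,b\mid a^3=b^2\rangle$ is a Garside group with
$\Delta=a^3$ and $N=3$~\cite[Example~4]{DP99}.
Take $g=a$ and $n=7$, so that $r=2$. Then
$$
(x_0,x_1,\ldots,x_7)=(a^{-2},a^{-2},a^{-1},a^{-1},1,1,1,a),
$$
and the jumps are the integers congruent to $1$, $3$ or $6$ modulo $7$.
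From $j_0=1$ we obtain $j_1=3$, $j_2=6$ and $j_3=8=j_0+7$.
Thus the proof improves the estimate $r/n=2/7$ to $p/q=1/3$,
which is the exact value of $\INF(a)$.
\end{exmp}

\section{Translation numbers}

\begin{thm}\label{thm:main}
For every $g\in G$, there are integers $p$ and $q$ with $1\le q\le N^2$
such that $t_\D(g)=p/q$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:length} to $g^n$, divide by $n$ and let $n\to\infty$.
Since $\sup(g^n)=-\inf(g^{-n})$, this gives
\begin{equation}\label{eq:trans}
t_\D(g)=\max\{0,-\INF(g^{-1})\}+\max\{0,-\INF(g)\}.
\end{equation}
By Theorem~\ref{thm:INF}, each summand is a fraction with denominator
at most $N$. Hence the sum is a fraction with denominator at most $N^2$.
\end{proof}

The Main Theorem is now proved.
In~\cite{LL07} it is accompanied by two further assertions,
and we close by recovering these as well.

\begin{cor}
Let $g\in G$.
\begin{enumerate}
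\item[(i)] If $g\ne1$, then $t_\D(g)\ge1/N$.
\item[(ii)] The number $t_\D(g)$ can be computed from $g$ in finite time.
\end{enumerate}
\end{cor}

\begin{proof}
(i)\ \
Suppose that $t_\D(g)<1/N$.
Then both summands in (\ref{eq:trans}) vanish,
so $\INF(g)\ge0$ and $\INF(g^{-1})\ge0$.
By Theorem~\ref{thm:INF}, there are $x,y\in G$ and $k,l\ge1$ with
$x\le_L g^kx$ and $y\le_L g^{-l}y$.
Thus $h=g^{kl}$ satisfies $x\le_L hx$ and $hy\le_L y$.
After multiplying $y$ on the right by a large power of $\Delta$,
we may assume that $x\le_L y$. Then, for all $m\ge1$,
$$
x\le_L hx\le_L\cdots\le_L h^mx\le_L h^my\le_L y.
$$
If $h\ne1$, the first $m$ inequalities are strict, so that
$\Vert x^{-1}y\Vert\ge m$ for all $m$, which is impossible.
Hence $g^{kl}=1$.
As in~\cite{Deh04}, the element $z=1\wedge g\wedge\cdots\wedge g^{kl-1}$
now satisfies $gz=z$, and so $g=1$.

\medskip(ii)\ \
There is an algorithm that computes $\infs(h)$ for any given $h\in G$;
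it is part of the solution of the conjugacy problem in Garside
groups~\cite{Pic01}.
By Theorem~\ref{thm:INF} and (\ref{eq:trans}), it suffices to run it on
$g^{\pm1},\ldots,g^{\pm N}$.
\end{proof}

\end{document}
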